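\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Short proofs for the sparse degree-diameter problem]{Short proofs for the degree-diameter problem\\ in sparse graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many vertices can a sparse graph of maximum degree $\Delta$ and diameter $k$ have? Pineda-Villavicencio and Wood found the order of magnitude when the average degree, the arboricity or the treewidth is bounded. We give short, self-contained proofs of their bounds, with equal or better constants. For arboricity, the extremal examples become graphs on words that alternate between a small and a large alphabet. For treewidth, a single count of pairs gives the upper bound for both parities of $k$.
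\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree-diameter problem} is to maximise the order of a graph with maximum degree at most $\Delta$ and diameter at most $k$; the survey \cite{MS} describes its history. Throughout, $\Delta\geq3$ and $k\geq1$. In a graph of maximum degree at most $\Delta$, the size of a ball of radius $j$ is at most the \emph{Moore bound}
\begin{equation}\label{Moore}
M(j):=1+\Delta\sum_{i=0}^{j-1}(\Delta-1)^i\;\leq\;\frac{\Delta}{\Delta-2}\,(\Delta-1)^j.
\end{equation}

Pineda-Villavicencio and Wood \cite{PW} studied the problem for sparse graphs. They showed that for fixed $k$ the maximum order is $\Theta(\Delta^{k-1})$ under bounded average degree, and $\Theta(\Delta^{\floor{k/2}})$ under bounded arboricity. For treewidth $t$ and large $\Delta$, they found it up to an absolute constant factor. We reprove all three results. The table compares the bounds, with $s:=t+1$ and $D:=(\Delta-1)^{\floor{k/2}}$. Each of our bounds holds in at least the range of parameters stated in \cite{PW}.

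\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
class & bound & in \cite{PW} & here\\
\hline
average degree $d$ & upper & $2d(\Delta-1)^{k-1}+1$ & the same\\
 & lower & $\frac d8\floor{\Delta/4}^{k-1}$ & $\frac{3d}{16}\floor{\Delta/4}^{k-1}$\\
arboricity $b$ & upper & $4k(2b)^k\Delta^{\floor{k/2}}+1$ & $2^{k+1}b^{\ceil{k/2}}\Delta^{\floor{k/2}}$\\
 & lower ($b,k,\Delta$ even) & $\frac8{b^2}(b\Delta/8)^{k/2}$ & $\frac2b(b\Delta/4)^{k/2}$\\
treewidth $t$ & upper ($k$ odd) & $(3+\epsilon)sD$ & $(2+\epsilon)sD$\\
 & upper ($k$ even) & $(\frac32+\epsilon)\sqrt s\,D$ & $(\sqrt2+\epsilon)\sqrt s\,D$\\
 & lower ($k$ odd; $k$ even) & $\frac12sD$;\; $\frac12\sqrt s\,D$ & the same\\
\hline
\end{tabular}
\end{center}
\medskip

The simplification lies mainly in two places. The first is the arboricity theorem (Section~\ref{sec:arb}). Its lower bound is obtained in \cite{PW} from three preliminary lemmas: a de Bruijn graph is covered by vertex sets, and a gadget derived from a line graph is placed on each set. We replace all of this by one explicit graph, whose properties can be read off its definition.

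The second is the treewidth theorem (Section~\ref{sec:tw}). The proof in \cite{PW} splits the graph into two sides and treats odd and even $k$ separately. For even $k$ it distinguishes cases by the distance to the separator, and divides the degree of each separator vertex between the sides. We use a separator whose components have at most half the vertices. One count then suffices, and the constants improve.

The remaining steps use the ideas of \cite{PW} with shorter calculations, and no new method is claimed for them. They are included so that no result of \cite{PW} is assumed. Statement numbers refer to the arXiv version of that paper.

\section{Basic Constructions}

Our first construction is a two-alphabet version of the de Bruijn graph \cite{dB}. It underlies an iterated line digraph of a complete bipartite digraph, and digraphs of this kind are well known; see \cite{FYA,FY}. The point here is that making one alphabet small controls the \emph{arboricity}, the least number of forests that cover the edges.

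\begin{lemma}\label{lem:words}
For all integers $q\geq p\geq1$ and $\ell\geq1$, some graph with at least $p^{\ell-1}q^\ell$ vertices has arboricity at most $2p$, maximum degree at most $2q$, and diameter at most $2\ell$.
\end{lemma}

\begin{proof}
Take disjoint alphabets $X$ and $Y$ of sizes $p$ and $q$. A word is \emph{alternating} if its letters come alternately from $X$ and $Y$. The vertices are the alternating words of length $2\ell-1$. For each alternating word $a_1\dots a_{2\ell}$, join $a_1\dots a_{2\ell-1}$ to $a_2\dots a_{2\ell}$.

Each vertex is an \emph{$X$-word} or a \emph{$Y$-word}, according to the alphabet containing its first and last letters. There are $p^{\ell-1}q^\ell$ $Y$-words, and every edge joins an $X$-word to a $Y$-word. An $X$-word extends in $q$ ways at each end, so its degree is at most $2q$. Likewise a $Y$-word has degree at most $2p$. Giving the edges at each $Y$-word distinct colours from $\{1,\dots,2p\}$ splits the graph into $2p$ star forests.

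For any vertices $u$ and $v$, either the word $uv$ is alternating, or $uav$ is alternating for some letter $a$. Slide a window of length $2\ell-1$ along this word. The result is a walk from $u$ to $v$ with at most $2\ell$ steps.
\end{proof}

For average degree and treewidth we borrow a set system from \cite[Lemma~2]{PW}. Given $q\geq1$, let $E$ be the set of $2$-element subsets of $\{0,\dots,q\}$, and let $E_i:=\{e\in E:i\in e\}$. The $q+1$ sets $E_i$ have size $q$ and pairwise intersect, and each element of $E$ belongs to exactly two of them.

\section{Average Degree}

A graph of average degree at most $d$ has a vertex of degree at most $d$. Counting outwards from this vertex bounds the order by $1+d\sum_{i=0}^{k-1}(\Delta-1)^i\leq1+2d(\Delta-1)^{k-1}$. The matching example is that of \cite[Proposition~6]{PW}, with a quicker estimate of its average degree.

\begin{proposition}
Let $d\geq4$, $k\geq3$ and $\Delta\geq2d$ be integers. Some graph with at least $\frac{3d}{16}\floor{\Delta/4}^{k-1}$ vertices has average degree at most $d$, maximum degree at most $\Delta$, and diameter at most $k$.
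\end{proposition}

\begin{proof}
Put $q:=\floor{d/4}$ and $r:=\floor{\Delta/4}\geq2q$. Take a \emph{hub} $(e,w)$ for each $e\in E$ and each word $w$ of length $k-2$ over $r$ letters. Join distinct hubs $(e,w)$ and $(e,w')$ if $w'$ arises from $w$ by deleting the first letter and appending one. Make each set $E_i\times\{w\}$ a clique, and add $r-q+1$ new vertices adjacent to all of it. The new vertices have degree $q$, and hubs have degree at most $2r+2(q-1)+2(r-q+1)=4r\leq\Delta$.

Every vertex is within distance $1$ of all members of one of these cliques. Any two of the cliques contain hubs $(e,w)$ and $(e,w')$ with the same $e$, and these hubs are at distance at most $k-2$. So the diameter is at most $k$.

Each word $w$ accounts for $(q+1)(r-\frac q2+1)\geq\frac34(q+1)r$ vertices, whose degrees sum to at most $4r\binom{q+1}2+q(q+1)r=3q(q+1)r$. Hence the average degree is at most $4q\leq d$, and the order is at least $\frac34(q+1)r^{k-1}\geq\frac{3d}{16}r^{k-1}$.
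\end{proof}

\section{Arboricity}\label{sec:arb}

We begin with the upper bound, which implies \cite[Theorem~7]{PW}. The orientation comes from that proof, but counting walks one pattern at a time removes its charging scheme and binomial sums. Up to a factor of $2$, the bound also follows from an earlier theorem of Agnarsson and Halld\'orsson \cite{AH} on the arboricity of graph powers; see also \cite{KYY}.

\begin{theorem}\label{thm:arbup}
If an $n$-vertex graph has arboricity at most $b\geq1$, maximum degree at most $\Delta$, and diameter at most $k$, then
\[n\leq2^{k+1}\,b^{\ceil{k/2}}\Delta^{\floor{k/2}}.\]
\end{theorem}

\begin{proof}
Partition the edges into $b$ forests and direct each tree towards a root. All outdegrees are at most $\min\{b,\Delta\}$, so we may assume $b\leq\Delta$. The \emph{pattern} of a walk records which steps follow the orientation and which oppose it. There are fewer than $2^{k+1}$ patterns of length at most $k$. Read from a suitable end, each has at most $\floor{k/2}$ opposing steps. Building walks from that end shows that at most $n\,b^{\ceil{k/2}}\Delta^{\floor{k/2}}$ walks have this pattern. All $n^2$ ordered pairs of vertices are joined by walks of length at most $k$, and the bound follows.
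\end{proof}

The lower bound is now immediate.

\begin{theorem}\label{thm:arblow}
Let $\Delta\geq b\geq2$ and $k\geq2$ be integers, and let $\ell:=\floor{k/2}$. Some graph with at least $\floor{b/2}^{\ell-1}\floor{\Delta/2}^{\ell}$ vertices has arboricity at most $b$, maximum degree at most $\Delta$, and diameter at most $k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:words} with $p=\floor{b/2}$ and $q=\floor{\Delta/2}$.
\end{proof}

When $b$, $k$ and $\Delta$ are even, this order is $\frac2b(b\Delta/4)^{k/2}$. That is $2^{k/2-2}b$ times the bound in \cite[Theorem~8]{PW}, which assumes $k\geq4$ and a further congruence condition. If $b=1$ or $k=1$, a tree with $M(\floor{k/2})$ vertices gives the right order of magnitude. Thus the maximum order is $\Theta(\Delta^{\floor{k/2}})$ for all fixed $b$ and $k$.

\section{Separators and Treewidth}\label{sec:tw}

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that the ends of every edge share a bag, and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} of $G$ is at most $t$ if this can be done with bags of size at most $t+1$. We use a standard fact due to Robertson and Seymour \cite{RS}.

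\begin{lemma}\label{lem:half}
Every $n$-vertex graph $G$ of treewidth at most $t$ has a set $S$ of at most $t+1$ vertices such that each component of $G-S$ has at most $n/2$ vertices.
\end{lemma}

\begin{proof}
Root the tree, and let $V_x$ be the union of the bags at a node $x$ and its descendants. Choose a deepest $x$ with $|V_x|>n/2$, and let $S$ be its bag. Each component of $G-S$ either avoids $V_x$ or lies in $V_y$ for a child $y$ of $x$.
\end{proof}

Separators entered the degree-diameter problem with Fellows, Hell and Seyffarth \cite{FHS}, and the idea of counting pairs by their midpoints is from \cite[Lemma~10]{PW}. As noted there, the treewidth bound for odd $k$ also follows from work of Gavoille, Peleg, Raspaud and Sopena \cite{GPRS}. The next lemma handles both parities together.

\begin{lemma}\label{lem:count}
Let $G$ be an $n$-vertex graph with treewidth at most $t$, maximum degree at most $\Delta$, and diameter at most $k$. Put $s:=t+1$ and $\ell:=\ceil{k/2}$. Then
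\[
n\leq\begin{cases}
2sM(\ell-1)&\text{for odd $k$,}\\
2sM(\ell-1)+\sqrt{2s}\,M(\ell)&\text{for even $k$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:half}, and call a vertex \emph{far} if its distance from $S$ is at least $\ell$. All but at most $m:=sM(\ell-1)$ vertices are far. We may assume $n>2m$. Let $P$ be the number of ordered pairs of far vertices in different components of $G-S$. Each component has at most $n/2$ vertices, so
\[P\geq(n-m)(\tfrac n2-m)\geq\tfrac12(n-2m)^2>0.\]
A shortest path joining such a pair meets $S$, at a vertex with at least $\ell$ edges of the path on each side. Hence $k=2\ell$, and both ends lie in the ball of radius $\ell$ around that vertex. Thus $P\leq sM(\ell)^2$, which gives $n-2m\leq\sqrt{2s}\,M(\ell)$.
\end{proof}

This yields \cite[Theorem~12]{PW}, with $2$ and $\sqrt2$ in place of $3$ and $\frac32$.

\begin{theorem}\label{thm:tw}
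For each $\epsilon>0$ there is a number $c$ such that every graph $G$ with treewidth at most $t$, maximum degree at most $\Delta$, and diameter at most $k$ satisfies
\[
|V(G)|\leq\begin{cases}
(2+\epsilon)(t+1)(\Delta-1)^{(k-1)/2}&\text{for odd $k$ and $\Delta\geq c$,}\\
(\sqrt2+\epsilon)\sqrt{t+1}\,(\Delta-1)^{k/2}&\text{for even $k$ and $\Delta\geq c\sqrt{t+1}$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
For $c>2$, substituting \eqref{Moore} into Lemma~\ref{lem:count} gives these bounds with coefficients $\frac{2c}{c-2}$ and $\frac c{c-2}\big(\sqrt2+\frac2{c-1}\big)$. These tend to $2$ and $\sqrt2$ as $c\to\infty$.
\end{proof}

The bounds in \cite{PW} for graphs of given Euler genus and for apex-minor-free graphs are deduced from the treewidth theorem, so Theorem~\ref{thm:tw} can be used for them without change.

We finish with the lower bounds of \cite[Proposition~13]{PW}. The examples are essentially the ones given there, but the even case needs an adjustment: as described in the arXiv version, it has vertices of degree $2\Delta-2q+2>\Delta$.

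\begin{proposition}
Let $t\geq2$. Some graph $G$ with treewidth at most $t$, maximum degree at most $\Delta$, and diameter at most $k$ satisfies
\[
|V(G)|\geq\begin{cases}
\frac12(t+1)(\Delta-1)^{(k-1)/2}&\text{for odd $k$ and $\Delta\geq2t-2$,}\\
\frac12\sqrt{t+1}\,(\Delta-1)^{k/2}&\text{for even $k$ and $\Delta\geq4\sqrt{2t}$.}
\end{cases}
\]
\end{proposition}

\begin{proof}
For $2\leq a<\Delta$, let $T(a,h)$ be the rooted tree of height $h$ in which, above depth $h$, the root has $\Delta-a$ children and all other vertices have $\Delta-1$ children. Its order is
\[1+\tfrac{\Delta-a}{\Delta-2}\big((\Delta-1)^h-1\big)\geq\tfrac{\Delta-a}{\Delta-2}(\Delta-1)^h.\]
For odd $k$, take $t+1$ copies of $T(t,\frac{k-1}2)$ and make their roots a clique. This suffices, since $\frac{\Delta-t}{\Delta-2}\geq\frac12$.

Now let $k=2\ell$. Choose $q$ largest with $\binom{q+1}2\leq t+1$, so that $2\leq q\leq\sqrt{2t}\leq\Delta/4$. Start with the vertex set $E$, and do the following for each $i\in\{0,\dots,q\}$. If $\ell\geq2$, add $\floor{\Delta/2}$ copies of $T(q,\ell-1)$ and join their roots to all of $E_i$. If $\ell=1$, make $E_i$ a clique and join $\floor{\Delta/2}-q+1$ new one-vertex trees to all of it.

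All degrees are at most $\Delta$. Every vertex is within distance $\ell$ of all members of some $E_i$. These sets pairwise intersect, so the diameter is at most $2\ell$. For a tree-decomposition, use the bag $E$, a bag $E_i\cup\{v\}$ for each root $v$ joined to $E_i$, and a bag for each tree edge. Each bag has size at most $\binom{q+1}2\leq t+1$.

If $\ell\geq2$, the order is at least $(q+1)\cdot\frac{\Delta-1}2\cdot\frac34(\Delta-1)^{\ell-1}$. If $\ell=1$, it is $(q+1)(\floor{\Delta/2}-\frac q2+1)\geq\frac38(q+1)\Delta$. In both cases it is at least $\frac38(q+1)(\Delta-1)^\ell$. Finally, the choice of $q$ gives $t+1\leq\frac12q(q+3)\leq\frac9{16}(q+1)^2$, where the last inequality is $(q-3)^2\geq0$. Hence $\frac38(q+1)\geq\frac12\sqrt{t+1}$.
\end{proof}

\end{document}
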